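# Dynamical mean field theory for stochastic gradient descent at every batch size, with sharp error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the discrete dynamical mean field theory (DMFT) equations of Gerbelot, Troiani, Mignacco, Krzakala and Zdeborová describe multi-pass stochastic gradient descent on Gaussian data at every batch size, from one sample to the whole dataset. In dimension $d$ their error is at most of order $e^{C\tau}/\sqrt d$, where $\tau$ is the step size times the number of epochs. The bound does not depend on the number of iterations, the batch size, or the order of the samples in each epoch. It allows non-convex losses, non-separable updates and any covariance of bounded norm. It is optimal up to the constant $C$. For sampling with replacement the rate $d^{-1/2}$ fails, and we show that the worst-case error is $d^{-1/2+\Theta(1/\log\log d)}$. The sharp bounds require two derivatives of the update functions. For Lipschitz updates we prove the first bound with $d^{-1/4}$ in place of $d^{-1/2}$.

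## 1. Introduction

Stochastic gradient descent (SGD) is usually run with small batches, over several passes through a shuffled dataset. Reusing samples correlates the iterates with the data, and in high dimension this correlation cannot be neglected. Dynamical mean field theory, which comes from the physics of spin glasses, accounts for it by replacing the data matrix with Gaussian noises and memory kernels that are determined self-consistently.

Gerbelot, Troiani, Mignacco, Krzakala and Zdeborová [1] proved the discrete DMFT equations for a large family of non-separable iterations. A typical member is SGD on a regularized empirical risk,

$$
w^{t+1}=w^t-\gamma\Big(\sum_{i\in S_t}x_i\,\nabla l(x_i^\top w^t,y_i)+\frac{|S_t|}{n}\nabla F(w^t)\Big),\tag{1.1}
$$

with weights $w^t\in\mathbb R^{d\times q}$, Gaussian samples $x_1,\dots,x_n$ of norm of order one, and batches $S_t$. Their theorem is a limit statement for a fixed number of steps. An epoch with batches of size $B$ takes $n/B$ steps, so the theorem covers an epoch only if $B$ is proportional to $n$.

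The equations can be written for any batches and any number of steps. We determine how accurate they are in this generality. Our results include:

1. an error bound $Ce^{C\tau}/\sqrt d$ for every batch size $1\le B\le n$, under cyclic order, single shuffling or random reshuffling, which tends to zero for up to $c\log d$ epochs;
2. the error $d^{-1/2+C/\log\log d}$ for sampling with replacement;
3. matching lower bounds for both statements;
4. the error $Ce^{C\tau}d^{-1/4}$ for updates that are only Lipschitz;
5. polynomial dependence on $\tau$ for convex problems, and a bound valid at all times for strongly convex ones.

## 2. Related works

DMFT was first made rigorous for spin glasses, see e.g. [2]. The equations for SGD with extensive batches were derived in [3]. Proofs for learning problems use approximate message passing [4], Gaussian conditioning [1], or the cavity method [5].

Several quantitative versions are known. Han [6] gives entrywise bounds and universality for separable iterations. Reeves [7] gives a dimension-free coupling for non-separable Lipschitz iterations, with constants that grow exponentially in the number of steps and depend on the conditioning of the DMFT covariance. Bosch [8] obtains the rate $n^{-1/2}$ for smooth separable gradient descent and SGD at a fixed number of steps. These bounds do not reach the $n$ steps of one epoch of single-sample SGD.

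The closest work on small batches is that of Fan and Wang [9]. They prove a continuous-time limit theorem over a fixed number of epochs, for independently drawn batches of sublinear size, isotropic data and separable $C^2$ updates. A diffusion approximation is treated there and in [10]. We obtain error bounds, and we allow shuffling, general covariances, non-separable updates and a growing number of epochs. On the other hand, [9] covers non-Gaussian entries and averages over the batches, whereas our equations contain the realized batches. For least squares, explicit descriptions are available both with replacement [11] and with shuffling [12, 13].

Our proof interpolates between a system and two independent copies of half its size. This idea is due to Guerra and Toninelli [14], who used it for free energies. Panahi [15] and Bosch [8] apply Gaussian interpolation to training dynamics. Our integration by parts produces the same kinds of correlation, response and cross terms as in [8], where the path ends at the DMFT process and the estimate is closed by Grönwall's inequality. On our path the order parameters are centered by symmetry, so no closure is needed. The main work is to control them uniformly in the number of steps. The theorem of [1] is used to identify the limit of repeated doubling. Our stability estimates use the link between sample order and triangular truncation studied in [16], and a matrix version of the stochastic Grönwall arguments of [9, 11].

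## 3. Main result

We consider the iteration

$$
w^{t+1}=w^t+\delta_t\,h^t(w^t)+\gamma_t\,X_{S_t}^\top g^t(X_{S_t}w^t),\qquad r^t=Xw^t,\tag{3.1}
$$

run for $T$ steps. Here $X\in\mathbb R^{n\times d}$ has rows $x_i^\top$, and $X_S$ is the submatrix of rows in $S\subseteq[n]$. The maps $h^t$ and $g^t$ act on $\mathbb R^{d\times q}$ and $\mathbb R^{S_t\times q}$ and need not be separable.

Cut the steps into intervals, called *passes*, within each of which the batches are pairwise disjoint. This is always possible, since a single step is a pass. The *training time* is

$$
\tau=\sum_{\text{passes }P}\Big(\max_{t\in P}\gamma_t+\sum_{t\in P}\delta_t\Big).
$$

### 3.1. Examples of algorithms in the family

**Shuffled SGD.** For $N$ epochs of (1.1), in any order and with any batch size, $\tau=2\gamma N$. Labels that depend smoothly on $x_i^\top w^*$ and on independent noise are included by conditioning on the noise and storing $w^*$ in columns of $w$ that are never updated, as in [1, 4].

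**Gradient descent with small steps.** With $S_t=[n]$ we have $\tau=\sum_t(\gamma_t+\delta_t)$, so the bounds are uniform as the step size tends to zero.

**Momentum and memory.** A velocity can be stored in additional columns, with friction proportional to $\delta_t$. For fixed $T$ the whole past can be stored in this way, which gives the iterations of [1] with Lipschitz updates.

### 3.2. Statement of the main theorem

**Notations.** We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\|\cdot\|_{\rm op}$ for the operator norm. We fix $\Lambda\ge1$ and integers $q,k$. Constants $C,c>0$ depend only on $\Lambda,q,k$.

Let $\bar g^t(r)\in\mathbb R^{n\times q}$ equal $\gamma_tg^t(r_{S_t})$ on the rows in $S_t$ and zero elsewhere. The DMFT process starts from $\theta^0=w^0$ and satisfies

$$
\begin{aligned}
\theta^{t+1}&=\theta^t+\delta_th^t(\theta^t)+\Sigma\sum_{u\le t}\theta^uR_g(t,u)+\Sigma^{1/2}\xi^t,\\
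\eta^t&=\sum_{u<t}\bar g^u(\eta^u)R_\theta(t,u)+\omega^t .
\end{aligned}\tag{3.2}
$$

The noises $\xi$ and $\omega$ are independent and have i.i.d. centered Gaussian rows, with covariance kernels $C_g$ and $C_\theta$ respectively. The $q\times q$ kernels are defined recursively by

$$
\begin{aligned}
C_\theta(t,u)&=\frac1d\,\mathbb E\big[(\theta^t)^\top\Sigma\theta^u\big],&
R_\theta(t,u)_{ab}&=\frac1d\sum_{j=1}^d\mathbb E\,\frac{\partial(\Sigma^{1/2}\theta^t)_{jb}}{\partial\xi^u_{ja}},\\
C_g(t,u)&=\frac1d\,\mathbb E\big[\bar g^t(\eta^t)^\top\bar g^u(\eta^u)\big],&
R_g(t,u)_{ab}&=\frac1d\sum_{i=1}^n\mathbb E\,\frac{\partial\,\bar g^t(\eta^t)_{ib}}{\partial\omega^u_{ia}} .
\end{aligned}
$$

For $\Sigma=I$ these are the equations of [1] written at finite $n,d$, with $R_g(t,t)$ in the role of their $\Gamma^t$.

**Assumptions.**

- **(A1)** The rows of $X$ are independent $\mathcal N(0,\Sigma/d)$ with $0\preceq\Sigma\preceq\Lambda I$, and $n\le\Lambda d$. The initialization is deterministic, $\|w^0\|^2\le\Lambda d$, and $0\le\gamma_t,\delta_t\le\Lambda$.
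- **(A2)** The maps $g^t,h^t$ are deterministic and 1-Lipschitz. Moreover $\|h^t(0)\|^2\le\Lambda d$ and $\|g^t(0)\|^2\le\sum_{i\in S_t}\sigma_i^2$, for fixed numbers with $\sum_i\sigma_i^2\le\Lambda d$.
- **(A3)** The observable $\Phi$ is a locally Lipschitz function of $(w^{t_1},\dots,w^{t_k})$, or of $(r^{t_1},\dots,r^{t_k})$, with $\|\nabla\Phi(z)\|^2\le d^{-1}(1+\|z\|^2/d)$.
- **(A4)** All these functions are $C^2$. For some $L\ge1$, every $f\in\{g^t,h^t\}$ and every unit vector $v$,
$$
\|\partial_v\nabla f\|\le L,\qquad\|\nabla^2\langle v,f\rangle\|\le L,\qquad\|\nabla^2\Phi(z)\|^2\le L^2d^{-1}(1+\|z\|^2/d).
$$

Larger Lipschitz constants can be absorbed into the step sizes. Assumption (A4) holds for separable maps with bounded second derivatives, and for their compositions with bounded linear maps. Up to a constant factor, admissible observables include the overlaps $\langle w^t,\Sigma w^u\rangle/d$ and empirical averages of a fixed function with bounded Hessian.

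We write $\Phi$ also for the value of the observable on (3.1), and $\bar\Phi$ for its expectation under (3.2), with $\theta$ replacing $w$ and $\eta$ replacing $r$. Without (A4), $\bar\Phi$ denotes the limit of these predictions under vanishing Gaussian smoothing. Appendix B.3 shows that this limit exists and agrees with [1].

**Theorem 3.1 (DMFT at every batch size).** *Let the batches be deterministic, and let $T$ be arbitrary.*

*(a) Under (A1)–(A4), for every $\rho\ge0$, with probability at least $1-2e^{-\rho^2}-Ce^{-cd}$,*

$$
|\Phi-\bar\Phi|\le Ce^{C\tau}\,\frac{L+\rho}{\sqrt d}.
$$

*(b) Under (A1)–(A3) alone, the same bound holds with $L=d^{1/4}$.*

Random shuffles and initializations independent of $X$ are covered by conditioning on them. Small batches drawn with replacement produce very short passes, so they need a separate statement.

**Theorem 3.2 (Sampling with replacement).** *Let the batches be random and independent of $X$, with $\mathbb P(i\in S_t\mid S_0,\dots,S_{t-1})\le\pi_t$ for all $i$ and deterministic $\pi_t$. Redefine $\tau=\sum_t(\pi_t\gamma_t+\delta_t)$. The map $g^t$ may depend on $S_t$, and $\Phi$ may depend on all the batches, with fixed observation times. Assume (A1)–(A4), and compute $\bar\Phi$ with the realized batches. For every integer $\nu\ge C$ and every $\rho\ge1$, with probability at least $1-1/\rho-Ce^{-cd}$,*

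$$
|\Phi-\bar\Phi|\le\frac{\rho L}{\sqrt d}\,(Td)^{C/\nu}\exp\big(C^\nu(1+\tau)\big).
$$

*In particular, if $T\le d^\Lambda$, $\tau\le\Lambda$ and $d$ is large, the bound is $\rho L\,d^{-1/2+C/\log\log d}$ for a suitable $\nu$.*

Call the iteration *convex* if its columns split into frozen and trained ones such that $g^t,h^t$ vanish in the frozen columns and have symmetric negative semidefinite Jacobians in the trained ones. This is the case for (1.1) with a convex loss and regularizer.

**Corollary 3.3.** *For a convex iteration with $\gamma_t,\delta_t\le c$, Theorem 3.1(a) holds with $(1+\tau)^C$ in place of $e^{C\tau}$. Suppose further that $\nabla h^t\preceq-I/\Lambda$ in the trained columns, that $\max_P\gamma_t\le\Lambda\sum_P\delta_t\le\Lambda^2$ for every pass $P$, and that $k=1$. Then it holds with $(\log d)^C$ in place of $e^{C\tau}$, whatever the observation time.*

## 4. Proof

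Subsection 4.1 introduces the interpolation and illustrates it on one gradient step. Subsection 4.2 bounds the error in terms of a stability constant, which is estimated in Appendix B. Auxiliary results are in Appendix A.

**Notations for the proof.** We may assume $d\ge C$ and $\Phi(0)=0$. At each observation time we insert an idle step with batch $[n]$, step sizes $1$ and $g=h=0$. This increases $\tau$ by at most $C$.

Column indices are suppressed, so the formulas read as for $q=1$. For general $q$, each operator is a $q\times q$ array of operators and each order parameter is a $q\times q$ matrix. The identities then hold with sums over column indices, and the estimates apply entry by entry. Only the constants change.

### 4.1. A first example: one gradient step in a doubled system

The *double* of a system has $2n$ samples, $2d$ coordinates, covariance $\Sigma\oplus\Sigma$ and initialization $(w^0,w^0)$. Its batches contain both copies of each index in $S_t$. Its maps are $g^t\oplus g^t$ and $h^t\oplus h^t$, and its observable is the average of $\Phi$ over the two halves. It has the same step sizes, $T$ and $\tau$, and it satisfies (A1)–(A4) with the same constants. The system doubled $j$ times is called *level $j$*, and its observable is $\Phi_j$.

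**Lemma 4.1.** *Under (A1)–(A4), with $n,d,T$ and the batches fixed, $\Phi_j\to\bar\Phi$ in probability as $j\to\infty$.*

This follows from [1], because $T$ does not grow with $j$ (Appendix B.2). It remains to compare consecutive levels.

Consider a doubled system, and now write $n,d,\Sigma$ for its own parameters. Put

$$
\epsilon=I_{n/2}\oplus(-I_{n/2}),\qquad\Sigma'=\Sigma\,\big(I_{d/2}\oplus(-I_{d/2})\big),
$$

so that $\operatorname{tr}\Sigma'=0$. Under $\mathbb P_s$, $0\le s\le1$, let the rows be independent with $x_i\sim\mathcal N(0,(\Sigma+s\epsilon_i\Sigma')/d)$, where $\epsilon_i=\pm1$ is the $i$-th diagonal entry of $\epsilon$. Then $\mathbb P_0$ is the doubled system. Under $\mathbb P_1$ the matrix is block diagonal, and the two halves are independent copies of the original system.

Write $\partial_{ij}=\partial/\partial X_{ij}$ and define

$$
\mathcal LF=\frac1d\sum_{i,j,j'}\epsilon_i\Sigma'_{jj'}\,\partial_{ij}\partial_{ij'}F,\qquad
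\Gamma(F,F')=\frac1d\sum_{i,j,j'}\epsilon_i\Sigma'_{jj'}\,\partial_{ij}F\,(\partial_{ij'}F')^\top .
$$

Gaussian interpolation gives, for compactly supported $C^2$ functions,

$$
\frac{d}{ds}\mathbb E_sF=\frac12\,\mathbb E_s\,\mathcal LF.\tag{4.1}
$$

The chain rule reads $\mathcal Lf(z)=\nabla f\,\mathcal Lz+\nabla^2f[\Gamma(z,z)]$.

Exchanging the two halves of both the rows and the columns of $X$ preserves $\mathbb P_s$ and exchanges the two halves of every iterate. We call a quantity *odd* if it changes sign under this exchange. Odd quantities have mean zero for every $s$.

For one step $w^1=w^0+X^\top g(Xw^0)$, the identity $\langle w^0,\Sigma'w^0\rangle=0$ gives

$$
\mathcal Lw^1=2\beta\,\Sigma'w^0,\qquad\beta=\frac1d\operatorname{tr}\big(\epsilon\,\nabla g(Xw^0)\big).
$$

The scalar $\beta$ is odd, so it is of order $L/\sqrt d$ by the Poincaré inequality. Thus $\|\mathcal Lw^1\|$ is of order $L$, although $\|w^1\|$ is of order $\sqrt d$. We now prove such a bound for any number of steps.

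### 4.2. The general case

Fix the batches and assume (A1)–(A4). Let $\chi$ be the cutoff of Lemma A.2. On its support, $\|X\|_{\rm op}\le C$.

**Step 1: the linearized dynamics.** Each step $t$ has a *data block* $p$, with $(\gamma_p,X_p,f_p)=(\gamma_t,X_{S_t},g^t)$, and a *regularizer block*, with $(\gamma_p,X_p,f_p)=(\delta_t,I_d,h^t)$. We drop blocks with $\gamma_p=0$. Let $t(p)$ be the time of $p$ and $n_p$ the number of rows of $X_p$. Let $\Pi_p$ select the rows $S_t$ for a data block, and let $\Pi_p=0$ for a regularizer block. Put

$$
Y_p=\sqrt{\gamma_p}X_p,\quad z_p=Y_pw^{t(p)},\quad y_p=\sqrt{\gamma_p}f_p(z_p/\sqrt{\gamma_p}),\quad D_p=\nabla f_p(X_pw^{t(p)}).
$$

Stack these into $Y,z,y$ and a block diagonal contraction $D$. Then $w^t=w^0+\sum_{t(p)<t}Y_p^\top y_p$. Because of the idle steps, $\Phi$ is a function of $k$ blocks of $z$.

Define the strictly triangular matrix $\mathsf T_{pp'}=Y_pY_{p'}^\top\mathbf 1_{t(p')<t(p)}$, and

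$$
\mathsf R=(I-\mathsf TD)^{-1},\qquad\mathsf R'=(I-D\mathsf T)^{-1},\qquad\mathsf U=\mathsf R\mathsf T,\qquad\mathsf G=D\mathsf R.
$$

Then $\mathsf R=I+\mathsf UD$ and $\mathsf R'=I+D\mathsf U$. The *load* and the *stability constant* are

$$
\ell=\max\Big(\max_i\sum_{t:\,i\in S_t}\gamma_t,\ \sum_t\delta_t\Big),\qquad
\kappa=1+\ell+\|\mathsf U\|_{\rm op}+\frac{\|y\|}{\sqrt d}.
$$

We reset $\kappa=1$ outside the support of $\chi$. We write $a\lesssim b$ if $a\le C\kappa^Cb$ on this support.

Put $m^t=\bar g^t(r^t)$, $M^t=\sum_{u<t}m^u$ and $\bar M_i=\sum_u|m_i^u|$. By Cauchy–Schwarz, $\|\bar M\|^2\le\ell\|y\|^2$. Also $\|Y\|_{\rm op}^2\le\ell(1+\|X\|_{\rm op}^2)$. Hence

$$
\|Y\|_{\rm op}\lesssim1,\qquad\sum_p\gamma_pn_p\lesssim d,\qquad\max_t\|w^t\|+\|\bar M\|\lesssim\sqrt d.\tag{4.2}
$$

For block matrices we use the norm

$$
\|\Psi\|_\diamond^2=\|\Psi\|^2+\sum_p\gamma_p^{-1}\|\Psi_{pp}\|^2.
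$$

It satisfies

$$
\|\mathsf R\Psi\mathsf R'\|_\diamond+\|\mathsf R\Psi\mathsf R^\top\|_\diamond\lesssim\|\Psi\|_\diamond,\qquad|\operatorname{tr}(\Psi\mathsf G)|\lesssim\sqrt d\,\|\Psi\|_\diamond.\tag{4.3}
$$

Indeed, block row $p$ of $\mathsf R-I=\mathsf TD\mathsf R$ has operator norm $\lesssim\sqrt{\gamma_p}$. Thus $\gamma_p^{-1}\|((\mathsf R-I)\Psi)_{pp}\|^2\lesssim\|\Psi_{\cdot p}\|^2$, and these terms sum to $\|\Psi\|^2$. The same argument applies to the block columns of $\mathsf R'-I=\mathsf R'D\mathsf T$ and of $\mathsf R^\top-I$. For the trace, write $\mathsf G=D+D\mathsf UD$ and use $\sum_p\gamma_p\|D_p\|^2\lesssim d$ and $\|\mathsf U\|\lesssim\|YY^\top\|\lesssim\sqrt d$.

A dot denotes the derivative with respect to $X$ in a direction $E$. Differentiating the iteration gives

$$
\dot z=\mathsf R\zeta,\qquad\zeta_p=\sqrt{\gamma_p}\big(\Pi_pEw^{t(p)}+X_pE^\top M^{t(p)}\big).\tag{4.4}
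$$

In a data block, row $i$ of the bracket is at most $\|E^\top e_i\|\max_t\|w^t\|+\|Ex_i\|\|\bar M\|$. Each sample has total weight at most $\ell$, and $\sum_i\|Ex_i\|^2\le C\|E\|^2$. The regularizer blocks contribute at most $\ell\|E\|^2\|\bar M\|^2$ to $\|\zeta\|^2$. Therefore

$$
\|\dot z\|+\|\dot y\|+\max_t\|\dot w^t\|\lesssim\sqrt d\,\|E\|.\tag{4.5}
$$

We also need the derivatives in terms of time. Let $J_{t,u}=\partial w^t/\partial w^u$. For the data blocks $p,p'$ at times $t,u$, let $G_{tu}=\sqrt{\gamma_p\gamma_{p'}}\,\Pi_p^\top\mathsf G_{pp'}\Pi_{p'}$. This is the response of $m^t$ to a perturbation of $r^u$. We have

$$
J_{t,u}=I+\sum_{t(p)<t,\ t(p')\ge u}Y_p^\top\mathsf G_{pp'}Y_{p'},\qquad\|J_{t,u}\|_{\rm op}\lesssim1.\tag{4.6}
$$

Variation of constants gives

$$
\begin{aligned}
\dot w^t&=\sum_{u<t}J_{t,u+1}\big(E^\top m^u+X^\top G_{uu}Ew^u\big),\\
\dot m^t&=\sum_{u\le t}G_{tu}Ew^u+\sum_{u<t}G_{tt}XJ_{t,u+1}E^\top m^u.
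\end{aligned}\tag{4.7}
$$

**Step 2: the order parameters.** Put $\mathsf A=Y\Sigma'Y^\top$ and $\mathsf B_{pp'}=\sqrt{\gamma_p\gamma_{p'}}\,\Pi_p\epsilon\Pi_{p'}^\top$. We have $\|\mathsf A\|\lesssim\sqrt d$ and $\|\mathsf B\|\le\ell\sqrt n$. Their diagonal blocks have norm at most $C\gamma_p\sqrt{n_p}$. Hence $\|\mathsf A\|_\diamond+\|\mathsf B\|_\diamond\lesssim\sqrt d$. In the same way, $\|\dot{\mathsf A}\|_\diamond+\|\dot{\mathsf T}\|\lesssim\|E\|$.

The following four arrays are odd:

$$
\begin{aligned}
c_{tu}&=\frac1d\langle w^t,\Sigma'w^u\rangle,&\mu_{tu}&=\frac1d\langle m^t,\epsilon m^u\rangle,\\
\alpha_{tu}&=\frac1d\sum_{t(p)=t,\ t(p')=u}\operatorname{tr}(\mathsf A_{p'p}\mathsf G_{pp'}),\qquad&\beta_{tu}&=\frac1d\operatorname{tr}(\epsilon G_{tu}).
\end{aligned}
$$

With small batches, the entries of the last three show little cancellation individually, so we work with their partial sums. For an array $a$ put

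$$
K_a(t,u)=\sum_{t'<t,\ u'\ge u}a_{t'u'},\qquad
\|a\|_*=\inf\Big\{\max_t\|\mathsf p_t\|\,\max_u\|\mathsf q_u\|:\ K_a(t,u)=\langle\mathsf p_t,\mathsf q_u\rangle\Big\},
$$

where the infimum is over Euclidean vectors $\mathsf p_t,\mathsf q_u$. This is the factorization norm of the matrix $K_a$. It dominates $\max|K_a|$.

Let $\bar c$ be $d^{-1/2}$ times the $\diamond$-norm of $(c_{t(p)t(p')}\mathsf B_{pp'})_{p,p'}$, and set

$$
\Theta=\bar c+\|\mu\|_*+\frac{\|\alpha\|_*+\|\beta\|_*}{L}.
$$

We claim that

$$
\mathbb E_s(\chi\Theta)^2\le\frac Cd\,\mathbb E_s\kappa^C.\tag{4.8}
$$

Under $\mathbb P_s$, the matrix $X$ is the image of a standard Gaussian vector by a linear map of norm at most $\sqrt{2\Lambda/d}$. By (4.2) and (4.5), $|c_{tu}|\lesssim1$ and $|\dot c_{tu}|\lesssim\|E\|$. The variable $\chi c_{tu}$ is centered, so the Poincaré inequality bounds its second moment. Since $\bar c^2$ is a combination of the $c_{tu}^2$ with deterministic weights of total mass at most $C(1+\ell)^2$, this proves the claim for $\bar c$.

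For $\mu$, Cauchy–Schwarz gives

$$
\sum_{t,u}|\mu_{tu}|\le\frac{\|\bar M\|^2}d\lesssim1,\qquad\sum_{t,u}|\dot\mu_{tu}|\le\frac{2\sqrt\ell\,\|\dot y\|\|\bar M\|}d\lesssim\|E\|.
$$

For $\alpha$, fix signs $\varphi_{tu}$. Then $\sum\varphi_{tu}\alpha_{tu}=\operatorname{tr}(\Psi\mathsf G)/d$, where $\Psi$ is $\mathsf A$ with its blocks multiplied by these signs. By (4.3) this is $\lesssim1$. We differentiate using $\dot{\mathsf G}=\mathsf R'\dot D\mathsf R+\mathsf G\dot{\mathsf T}\mathsf G$. By (A4), $\|\dot D_p\|\le L\gamma_p^{-1/2}\|\dot z_p\|$. Hence

$$
\Big|\operatorname{tr}(\dot\Psi\mathsf G)+\operatorname{tr}(\Psi\dot{\mathsf G})\Big|
\lesssim\sqrt d\,\|\dot\Psi\|_\diamond+L\,\|\mathsf R\Psi\mathsf R'\|_\diamond\|\dot z\|+\|\Psi\|\|\dot{\mathsf T}\|\lesssim Ld\,\|E\|.
$$

The signs are arbitrary, so $\sum|\alpha_{tu}|\lesssim1$ and $\sum|\dot\alpha_{tu}|\lesssim L\|E\|$. The same argument with $\mathsf B$ gives these bounds for $\beta$. Lemma A.1, applied to the centered arrays $\chi\mu$, $\chi\alpha$ and $\chi\beta$, completes the proof of (4.8).

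**Step 3: the bound on $\Gamma(z,z)$.** Inserting (4.4) in the definition of $\Gamma$ gives $\Gamma(z,z)=\mathsf R\mathsf K\mathsf R^\top$. With $t=t(p)$ and $u=t(p')$,

$$
\mathsf K_{pp'}=c_{tu}\mathsf B_{pp'}+\frac{\langle M^t,\epsilon M^u\rangle}d\,\mathsf A_{pp'}+\mathsf N_{pp'}+\mathsf N_{p'p}^\top,\qquad
\mathsf N_{pp'}=\frac{\sqrt{\gamma_p}}d\,\Pi_p\epsilon M^u\,(Y_{p'}\Sigma'w^t)^\top.
$$

The first term has $\diamond$-norm $\sqrt d\,\bar c$. The coefficient of the second equals $K_\mu(t,0)-K_\mu(t,u)$, which is at most $2\|\mu\|_*$ in absolute value. For the cross term, $|M_i^u|\le\bar M_i$ gives

$$
\|\mathsf N\|_\diamond^2\le\frac1{d^2}\sum_p\gamma_p\|\Pi_p\bar M\|^2\Big(\|Y\Sigma'w^{t(p)}\|^2+\|X_p\Sigma'w^{t(p)}\|^2\Big)\lesssim1.
$$

By (4.3),

$$
\|\Gamma(z,z)\|_\diamond\lesssim1+\sqrt d\,\Theta.\tag{4.9}
$$

**Step 4: the bound on $\mathcal Lz$.** The product and chain rules give

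$$
\mathcal L(Xw^t)=X\mathcal Lw^t+2\mathsf a^t,\qquad\mathcal L(X^\top M^t)=X^\top\mathcal LM^t+2\mathsf b^t,\qquad\mathcal Ly=D\mathcal Lz+\mathsf e,
$$

where

$$
\mathsf a_i^t=\sum_j\Gamma(X_{ij},w_j^t),\qquad\mathsf b_j^t=\sum_i\Gamma(X_{ij},M_i^t),\qquad\mathsf e_p=\gamma_p^{-1/2}\nabla^2f_p[\Gamma(z_p,z_p)].
$$

Thus $\mathcal Lz=\mathsf T(D\mathcal Lz+\mathsf e)+2\mathsf F$ with $\mathsf F_p=\sqrt{\gamma_p}\,\Pi_p\mathsf a^{t(p)}+Y_p\mathsf b^{t(p)}$. Solving,

$$
\mathcal Lz=\mathsf U\mathsf e+2\mathsf R\mathsf F.\tag{4.10}
$$

By (A4), $\|\mathsf e\|\le L\|\Gamma(z,z)\|_\diamond$. We now bound the two parts of $\mathsf F$.

By (4.6) and $\operatorname{tr}\Sigma'=0$, we have $\operatorname{tr}(\Sigma'J_{t,u})/d=K_\alpha(t,u)$. The first line of (4.7) therefore gives

$$
\mathsf a_i^t=\epsilon_i\sum_{u<t}K_\alpha(t,u+1)\,m_i^u+\frac{\epsilon_i}d\sum_{u<t}\big\langle\Sigma'w^u,\,J_{t,u+1}X^\top G_{uu}e_i\big\rangle.
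$$

Since $\|G_{uu}e_i\|\le\gamma_u\mathbf 1_{i\in S_u}$, we get $|\mathsf a_i^t|\lesssim\|\alpha\|_*\bar M_i+d^{-1/2}$. The contribution to $\|\mathsf F\|$ is $\lesssim1+\sqrt d\,\|\alpha\|_*$.

The second line of (4.7) gives $\mathsf b^t=\Sigma'\big(V^t+\sum_{v<t}O^v\big)$, where

$$
V^t=\sum_{v<t}\sum_{u\le v}\beta_{vu}w^u,\qquad O^v=\frac1d\sum_{u<v}J_{v,u+1}^\top X^\top G_{vv}^\top\,\epsilon m^u.
$$

We have $\|O^v\|\lesssim d^{-1}\gamma_v\sum_{i\in S_v}\bar M_i$. Hence $\sum_v\|O^v\|\lesssim d^{-1}\ell\sqrt n\,\|\bar M\|\lesssim1$. These terms contribute at most $\sum_v\|Y\Sigma'O^v\|\lesssim1$ to $\|\mathsf F\|$.

The term $V^t$ is the reason for using the factorization norm. A bound on each $\|V^t\|$ would not suffice, because $V^t$ could point along the current sample at every step. Put $\Delta^0=w^0$ and $\Delta^u=w^u-w^{u-1}$. Summation by parts gives $V^t=\sum_uK_\beta(t,u)\Delta^u$. Factor $K_\beta(t,u)=\langle\mathsf p_t,\mathsf q_u\rangle$ with $\|\mathsf p_t\|\le1$ and $\|\mathsf q_u\|\le2\|\beta\|_*$. Then $V^t=\mathsf Z\mathsf p_t$ for a single matrix

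$$
\mathsf Z=\sum_u\Delta^u\mathsf q_u^\top=w^0\mathsf q_0^\top+\sum_pY_p^\top y_p\,\mathsf q_{t(p)+1}^\top,
$$

and $\|\mathsf Z\|\le2(\|w^0\|+\|Y\|_{\rm op}\|y\|)\|\beta\|_*$. Consequently

$$
\sum_p\|Y_p\Sigma'V^{t(p)}\|^2\le\|Y\Sigma'\mathsf Z\|^2\lesssim d\,\|\beta\|_*^2.
$$

Combining these bounds in (4.10),

$$
\|\mathcal Lz\|\lesssim L\,(1+\sqrt d\,\Theta).\tag{4.11}
$$

**Step 5: summing over levels.** The chain rule, (A3), (A4), (4.9) and (4.11) give $|\mathcal L\Phi|\lesssim L(d^{-1/2}+\Theta)$. The remaining terms of $\mathcal L(\chi\Phi)$ contain derivatives of $\chi$. They are $\lesssim d^C$ and vanish outside an event of probability $e^{-cd}$. Also $\|\nabla_X(\chi\Phi)\|\lesssim1$ by (4.5). Cauchy–Schwarz, (4.8) and the Poincaré inequality now give, for a constant $C_0$,

$$
|\mathbb E_s\mathcal L(\chi\Phi)|\le\frac{CL}{\sqrt d}\,\mathbb E_s\kappa^{C_0},\qquad\operatorname{Var}_s(\chi\Phi)\le\frac Cd\,\mathbb E_s\kappa^{C_0}.\tag{4.12}
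$$

The gradient and variance bounds do not use doubling, so they hold at level $0$ too.

Let $d$ again denote the original dimension, and put $d_j=2^jd$. At level $j$ define

$$
\phi_j(s)=\mathbb E_s[\chi\Phi_j],\qquad\mathcal K_j=\mathbb E_0\kappa^{C_0}+\mathbb E_1\kappa^{C_0}+\int_0^1\mathbb E_s\kappa^{C_0}\,ds.
$$

At level $0$, every $\mathbb E_s$ means the original law. By (4.1) and (4.12),

$$
|\phi_j(0)-\phi_j(1)|\le CL\,\mathcal K_j/\sqrt{d_j}.
$$

Under $\mathbb P_1$, $\Phi_j$ is the average of two copies of $\Phi_{j-1}$. With positive probability, all three cutoffs equal one and all three cut-off observables lie within four standard deviations of their means. Hence

$$
|\phi_j(1)-\phi_{j-1}(0)|\le C(\mathcal K_j+\mathcal K_{j-1})/\sqrt{d_j}.
$$

Finally, $\kappa\le C^T$ at every level, since each step is $C$-Lipschitz on the support of $\chi$. The variance of $\chi\Phi_j$ therefore tends to zero, and Lemma 4.1 gives $\phi_j(0)\to\bar\Phi$. Summing,

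$$
\big|\mathbb E[\chi\Phi]-\bar\Phi\big|+\sqrt{\operatorname{Var}(\chi\Phi)}\le\frac{CL}{\sqrt d}\sum_{j\ge0}2^{-j/2}\mathcal K_j.\tag{4.13}
$$

**Proof of Theorem 3.1(a).** By Lemma B.1, $\kappa\le Ce^{C\tau}$ at every level, so (4.13) is at most $CLe^{C\tau}/\sqrt d$. The function $\chi\Phi$ is $Ce^{C\tau}$-Lipschitz in $X$. Gaussian concentration and $\mathbb P(\chi\ne1)\le e^{-cd}$ finish the proof. ∎

**Proof of Theorem 3.2.** Average (4.13) over the batches. By Lemma B.2 and Fubini's theorem, $\mathbb E\mathcal K_j\le(Td_j)^{C/\nu}\exp(C^\nu(1+\tau))$. The series converges once $C/\nu\le1/4$, and Markov's inequality gives the bound. For the last assertion take $\nu$ of order $\log\log d$, with $C^\nu\le\sqrt{\log d}$. ∎

Theorem 3.1(b) and Corollary 3.3 are proved in Appendices B.3 and B.4.

## 5. Optimality of the bounds

In this section $n=d$, $q=1$ and $\Sigma=I$.

**Deterministic batches.** Start from $w^0=0$ and make one pass, with any batch size, using $g^t=\mathbf 1$, $\gamma_t=1$ and $\delta_t=0$. This gives $w=X^\top\mathbf 1\sim\mathcal N(0,I)$. Then make $N$ steps with $h^t(w)=w$, $\delta_t=1$ and $\gamma_t=0$, so that $\tau=N+1$. The observable $\langle\mathbf 1,w^T\rangle/d$ is Gaussian with standard deviation $2^{\tau-1}/\sqrt d$. No deterministic prediction can therefore improve the rate in Theorem 3.1(a), or the exponential dependence on $\tau$.

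**Sampling with replacement.** Here the rate $d^{-1/2}$ is false.

**Proposition 5.1.** *There is an instance of Theorem 3.2 with batch size one, $T=d$ and $\tau=L=1$ such that, for large $d$, every prediction $\hat\Phi$ depending only on the batches satisfies*

$$
\mathbb P\Big(|\Phi-\hat\Phi|\ge d^{-1/2+c/\log\log d}\Big)\ge\frac12.
$$

*Proof.* Let $S_t=\{i_t\}$ with independent uniform indices, and take $w^0=\mathbf 1$, $\gamma_t=1$, $\delta_t=0$. Call $i$ active if $i\le a=\lfloor d^{1/4}\rfloor$. Let $g^t(r)=r$ if $i_t$ is active, and $g^t=0$ otherwise. Let $N_i(t)$ count the visits to $i$ before time $t$. Let $i^*$ be a most visited active sample, with $N^*$ visits, and take $\Phi=r^T_{i^*}/\sqrt d$.

The counts $N_i(T)$ are negatively associated, and $c/j!\le\mathbb P(N_i(T)\ge j)\le1/j!$ for $j\le\sqrt d$. So with probability tending to one, $N^*$ is of order $\log d/\log\log d$ and there are at most $2a$ active steps. With probability tending to one we also have $|r_i^0|\le\log d$ and $|\langle x_i,x_j\rangle-\mathbf 1_{i=j}|\le d^{-2/5}$ for all active $i,j$.

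An active step reads $r_i^{t+1}=r_i^t+\langle x_i,x_{i_t}\rangle r_{i_t}^t$. Hence, for active $i$,

$$
\big|2^{-N_i(t)}r_i^t-r_i^0\big|\le2a\,d^{-2/5}\max_{u<t,\ j\le a}|r_j^u|.
$$

By induction the maximum is at most $2^{N^*+1}\log d=d^{o(1)}$, so the right side tends to zero. Thus $\Phi=2^{N^*}d^{-1/2}(r_{i^*}^0+o(1))$. Given the batches, $r_{i^*}^0$ is standard normal, and it falls in any given interval of length one with probability below $0.39$. ∎

## 6. Conclusion

The discrete DMFT equations remain accurate at every batch size, and their error is governed by the training time. For smooth updates the worst-case error over a bounded training time is of order $d^{-1/2}$ with shuffling, and $d^{-1/2+\Theta(1/\log\log d)}$ with replacement.

Some questions remain open. We do not know whether $d^{-1/4}$ is optimal for Lipschitz updates; at a fixed number of steps with non-degenerate covariances, [7] gives $d^{-1/2}$. Our bounds also do not cover non-Gaussian data, or the updates of superlinear growth that [1] allows at fixed $T$.

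## Appendix A. Probabilistic tools

Besides the Gaussian Poincaré and isoperimetric inequalities, we use three published results.

- **Maurey–Pisier inequality [17].** Let $G,G'$ be independent standard Gaussian vectors, $F$ a $C^1$ map into a finite-dimensional space with $\mathbb EF(G)=0$, and $N$ a seminorm. Then $\mathbb EN(F(G))^2\le\frac{\pi^2}4\mathbb EN(\nabla F(G)G')^2$.
- **Little Grothendieck theorem [18].** Suppose Euclidean vectors $v_i$ satisfy $\|\sum\varphi_iv_i\|\le\sigma\max|\varphi_i|$ for all real $\varphi$. Then there is a probability vector $\lambda$ with $\|\sum\varphi_iv_i\|^2\le2\sigma^2\sum\lambda_i\varphi_i^2$ for all $\varphi$.
- **Lieb–Thirring inequality [19].** For $P,Q\succeq0$ and an integer $\nu\ge1$, $\operatorname{tr}(P^{1/2}QP^{1/2})^\nu\le\operatorname{tr}(P^\nu Q^\nu)$.

**Lemma A.1.** *Let $a(G)$ be a centered, finite $C^1$ array with $\sum_{t,u}|\langle\nabla a_{tu}(G),v\rangle|\le\sigma(G)\|v\|$ for all $v$. Then $\mathbb E\|a\|_*^2\le C\,\mathbb E\sigma^2$, with a constant independent of the size of the array.*

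*Proof.* By the Maurey–Pisier inequality it suffices to bound, for fixed $G$, the Gaussian array $\langle\nabla a_{tu}(G),G'\rangle$. By duality and the little Grothendieck theorem, its covariance is at most $2\sigma^2\operatorname{diag}(\lambda)$ for a probability array $\lambda$. Adding an independent centered Gaussian array can only increase $\mathbb E\|\cdot\|_*^2$. It therefore suffices to prove $\mathbb E\|b\|_*^2\le C$ for independent $b_{tu}\sim\mathcal N(0,\lambda_{tu})$.

Partition $[0,1)$ into intervals $I_t$ of length $\sum_u\lambda_{tu}$, in increasing order of $t$. Partition it also into intervals $I_u'$ of length $\sum_t\lambda_{tu}$, in decreasing order of $u$. Spread the mass $\lambda_{tu}$ uniformly on $I_t\times I_u'$. The resulting measure has uniform marginals. Let $W$ be white noise with this variance measure. We may take $b_{tu}=W(I_t\times I'_u)$, so that $K_b(t,u)=W([0,s_t)\times[0,s'_u))$ for suitable endpoints $s_t,s'_u$.

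Every interval $[0,s)$ is a disjoint union of dyadic intervals, with at most one of each length. Hence $K_b=\sum_{i,j\ge0}K_{ij}$. Here $K_{ij}$ is obtained by selecting, repeating or zeroing rows and columns of the matrix $(W(I\times I'))$, indexed by dyadic intervals of lengths $2^{-i}$ and $2^{-j}$.

These operations do not increase the factorization norm. That norm is at most the largest Euclidean row norm, and at most the largest column norm. Each of the $2^i$ rows has total variance $2^{-i}$, so the fourth moment of its norm is at most $3\cdot2^{-2i}$. The largest row norm thus has $L^4$ norm at most $C2^{-i/4}$, and the same holds for columns with $j$. The triangle inequality gives

$$
(\mathbb E\|b\|_*^2)^{1/2}\le C\sum_{i,j\ge0}2^{-\max(i,j)/4}<\infty.\qquad∎
$$

**Lemma A.2.** *There are constants $C_1,c_1$ and a smooth, compactly supported $\chi:\mathbb R^{n\times d}\to[0,1]$, invariant under row and column permutations, with $\|\nabla\chi\|\le C$ and $\|\nabla^2\chi\|\le d^C$, such that:*

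*(i) If the rows of $X$ are independent centered Gaussians with covariances at most $2\Lambda I/d$, then $\chi=1$ near $X$ with probability at least $1-e^{-cd}$.*

*(ii) On the support of $\chi$, $\|X\|_{\rm op}\le C_1$. Moreover, for every set $I$ of at most $c_1d$ rows and every ordered partition of $I$, the strictly block lower triangular part of $X_IX_I^\top$ has operator norm at most $1/(4\Lambda)$.*

*Proof.* Let $\mathcal G$ be the set of matrices with $\|X\|_{\rm op}\le C$ and

$$
\|X_IX_{I'}^\top\|_{\rm op}\le C(m/d)^{1/3}\quad\text{for all }m\le n\text{ and all disjoint }I,I'\text{ of size at most }m.
$$

Given $X_{I'}$, the matrix $X_IX_{I'}^\top$ has independent Gaussian rows. A net argument bounds its operator norm by $C\|X_{I'}\|_{\rm op}(\sqrt m+\rho)/\sqrt d$, outside an event of probability $e^{-\rho^2}$. There are at most $(en/m)^{2m}$ pairs. Take $\rho^2=4m\log(en/m)$, and note that $\sqrt{(m/d)\log(en/m)}\le C(m/d)^{1/3}$. With the usual bound on $\|X\|_{\rm op}$, this gives $\mathbb P(\mathcal G)\ge1/2$.

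Let $X\in\mathcal G$ and order a set $I$ of $m$ rows. Decompose the strictly lower triangular part of $X_IX_I^\top$ dyadically. The pieces at scale $2^j$ are off-diagonal blocks with mutually disjoint rows and mutually disjoint columns. The triangular part therefore has operator norm at most $\sum_{2^j<m}C(2^j/d)^{1/3}\le C(m/d)^{1/3}$. The block triangular part is obtained by subtracting diagonal blocks, which at most doubles this bound. Moving $X$ by $4c_0\le1$ in Frobenius norm changes it by at most $Cc_0$. So (ii) holds within distance $4c_0$ of $\mathcal G$ if $c_0,c_1$ are small.

Take a $c_0^{-1}$-Lipschitz function of $\operatorname{dist}(X,\mathcal G)$ equal to one up to $2c_0$ and zero beyond $3c_0$. Let $\chi$ be its convolution with a smooth radial density supported in the ball of radius $c_0$, whose gradient has $L^1$ norm at most $Cnd$. The derivative bounds follow, and (i) follows from Gaussian isoperimetry. ∎

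## Appendix B. End of the proof

### B.1. Stability

For contractions $D_p$ and inputs $a_p$, consider the linear recursion

$$
o_p=Y_pv^{t(p)},\qquad v^{t+1}=v^t+\sum_{t(p)=t}Y_p^\top(D_po_p+a_p).\tag{B.1}
$$

Its *gain* is the operator norm of $(v^0,a)\mapsto o$.

Two instances of (B.1) control $\kappa$. With the Jacobians of Step 1 and $v^0=0$, we have $o=\mathsf Ua$. The trajectory itself solves (B.1) with

$$
v^0=w^0,\qquad o=z,\qquad a_p=\sqrt{\gamma_p}f_p(0),\qquad D_p=\int_0^1\nabla f_p(sX_pw^{t(p)})\,ds.
$$

In this case $\|a\|^2\le2\Lambda\ell d$ and $\|y\|\le\|z\|+\|a\|$. So if both gains are at most $H$, then

$$
\kappa\le C(1+\ell)(1+H).\tag{B.2}
$$

**Lemma B.1.** *For deterministic batches and $X$ in the support of $\chi$, the gain is at most $Ce^{C\tau}$. Consequently $\kappa\le Ce^{C\tau}$.*

*Proof.* Cut each pass greedily into windows $W$. A window is either a single step, or an interval with total batch size at most $c_1d$ and $\delta_W:=\sum_{t\in W}\delta_t\le c_2$, for a small constant $c_2$. Two consecutive windows together violate one of these bounds, so a pass $P$ has at most $C(1+\sum_P\delta_t)$ windows.

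Let $Y_W,\mathsf T_W$ be the restrictions to the blocks in $W$. The batches in $W$ are disjoint, so $\|Y_W\|_{\rm op}^2\le C_1^2\max_W\gamma_t+\delta_W$. Hence $\sum_W\|Y_W\|_{\rm op}^2\le C\tau$.

For a single step, $\mathsf T_W=0$. Otherwise, the part of $\mathsf T_W$ between data blocks has operator norm at most $1/4$ by Lemma A.2(ii). The regularizer rows and the regularizer columns each contribute at most $\sqrt{\delta_W}\|Y_W\|_{\rm op}$. Thus $\|\mathsf T_W\|_{\rm op}\le1/2$ if $c_2$ is small.

Let $v,v'$ be the states at the start and end of $W$. From $o_W=Y_Wv+\mathsf T_W(Do_W+a_W)$ we obtain

$$
\|o_W\|\le2\|Y_W\|_{\rm op}\|v\|+\|a_W\|,\qquad\|v'\|\le(1+2\|Y_W\|_{\rm op}^2)\|v\|+2\|Y_W\|_{\rm op}\|a_W\|.\tag{B.3}
$$

Iterating the second inequality bounds these states by $e^{C\tau}(\|v^0\|+C\sqrt\tau\|a\|)$. Summing the squares in the first bounds the gain. Since $\ell\le\tau$, (B.2) concludes. ∎

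**Lemma B.2.** *In the setting of Theorem 3.2, fix a level of dimension $d$ and a matrix $X$. For $\nu\ge C$, the expectation over the batches satisfies $\mathbb E\kappa^{C_0}\le(Td)^{C/\nu}\exp(C^\nu(1+\tau))$.*

*Proof.* We may assume that $X$ is in the support of $\chi$. Let $\mathcal F_t=\sigma(S_0,\dots,S_{t-1})$ and $Q_t=\sum_{t(p)=t}Y_p^\top Y_p$. Then

$$
Q_t\preceq CI,\qquad\mathbb E[Q_t\mid\mathcal F_t]\preceq C(\pi_t\gamma_t+\delta_t)I.
$$

Pad the inputs so that $(v^0,a)$ lies in a fixed space of dimension at most $CTd$. In both instances of (B.1), the linear map $V_t:(v^0,a)\mapsto v^t$ is $\mathcal F_t$-measurable. Expanding the square in (B.1) gives

$$
\|v^{t+1}\|^2\le\|v^t\|^2+C\sum_{t(p)=t}\big(\|o_p\|^2+\|a_p\|^2\big).
$$

Define $P_t=C\big(I+\sum_{u<t}V_u^\top Q_uV_u\big)$ with this constant $C\ge1$. Then $V_t^\top V_t\preceq P_t$, and the squared gain is at most $\|P_T\|_{\rm op}$.

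Write $P_{t+1}=P_t^{1/2}(I+H_t)P_t^{1/2}$. The bounds on $Q_t$ give $0\preceq H_t\preceq CI$ and $\mathbb E[H_t\mid\mathcal F_t]\preceq C(\pi_t\gamma_t+\delta_t)I$. By convexity, $(I+H_t)^\nu\preceq I+C^\nu H_t$. The Lieb–Thirring inequality now yields

$$
\mathbb E[\operatorname{tr}P_{t+1}^\nu\mid\mathcal F_t]\le\big(1+C^\nu(\pi_t\gamma_t+\delta_t)\big)\operatorname{tr}P_t^\nu.
$$

Hence $\mathbb E\|P_T\|_{\rm op}^\nu\le C^\nu Td\,e^{C^\nu\tau}$.

For the load, successive conditioning gives $\mathbb E\exp(\sum_t\gamma_t\mathbf 1_{i\in S_t})\le e^{C\tau}$ for each $i$. Thus $\mathbb E\ell^\nu\le\nu!\,(n+1)e^{C\tau}$. Now apply (B.2) and Hölder's inequality. ∎

### B.2. Proof of Lemma 4.1

We use the following case of the main theorem of [1]. Let $Z$ have i.i.d. $\mathcal N(0,1/d)$ entries, and let $d\to\infty$ with $n/d$, $q$ and $T$ fixed. Consider

$$
w^{t+1}=w^t+\tilde h^t(w^t)+Z^\top\tilde g^t(Zw^t),
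$$

with deterministic initialization and deterministic, uniformly Lipschitz maps. Suppose that the normalized inner products of the initialization, and the expected normalized inner products of the maps at Gaussian arguments, converge (assumptions (A4)–(A7) of [1]). Then any uniformly pseudo-Lipschitz observable of the iterates, or of the pre-activations, differs from its DMFT expectation by a quantity that tends to zero in probability.

At level $j$ write $X=Z\Sigma^{1/2}$. Keep three groups of columns $(w,\Sigma^{1/2}w,v)$, and split each step in two. The first substep sets $v=Z^\top\bar g^t(Z\Sigma^{1/2}w)$. The second replaces $w$ by $w+\delta_th^t(w)+\Sigma^{1/2}v$, updates the second group accordingly, and resets $v=0$. This has the required form, and eliminating $v$ from its DMFT equations gives (3.2).

All maps at level $j$ are direct sums of $2^j$ identical copies. The normalized expectations therefore do not depend on $j$. By induction on $t$, the DMFT process at level $j$ consists of $2^j$ independent copies of the process at level $0$, with the same kernels. By (A3), $\Phi_j$ is uniformly pseudo-Lipschitz of order two, and its DMFT expectation is $\bar\Phi$. ∎

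### B.3. Relaxing the smoothness assumption

For $0<\lambda\le1$, replace each map $f$ by $f^\lambda(x)=\mathbb Ef(x+\lambda G)$, and smooth $\Phi$ in the same way. Gaussian integration by parts gives

$$
\partial_v\nabla f^\lambda(x)=\lambda^{-1}\mathbb E\big[\nabla f(x+\lambda G)v\,G^\top\big],\qquad\nabla^2\langle v,f^\lambda\rangle(x)=\lambda^{-1}\mathbb E\big[\nabla f(x+\lambda G)^\top v\,G^\top\big].
$$

By Bessel's inequality, both have Frobenius norm at most $1/\lambda$ for unit $v$. The same argument applies to $\Phi$. After enlarging $\Lambda$ and dividing the observable by a constant, the smoothed system satisfies (A1)–(A4) with $L=1/\lambda$.

We have $\|f_p-f_p^\lambda\|\le\lambda\sqrt{qn_p}$ and $|\Phi(z)-\Phi^\lambda(z)|\le C\lambda(1+\|z\|/\sqrt d)$. At level $j$, the difference of the two trajectories solves (B.1) with $v^0=0$ and $\|a\|\le C\lambda\sqrt{\ell d_j}$. Lemma B.1 gives, on the support of $\chi$ and for every $j$,

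$$
|\Phi_j-\Phi_j^\lambda|\le Ce^{C\tau}\lambda.
$$

By Lemma 4.1, $|\bar\Phi^\lambda-\bar\Phi^{\lambda'}|\le Ce^{C\tau}(\lambda+\lambda')$. So $\bar\Phi=\lim_{\lambda\to0}\bar\Phi^\lambda$ exists and lies within $Ce^{C\tau}\lambda$ of $\bar\Phi^\lambda$. It is also the limit in probability of $\Phi_j$, so it agrees with the prediction of [1]. Theorem 3.1(b) follows from part (a) with $\lambda=d^{-1/4}$. ∎

### B.4. Proof of Corollary 3.3

For small step sizes, the homogeneous part of (B.1) is nonexpansive in the trained columns. In the frozen columns it is the identity. By linearity, the factor $1+2\|Y_W\|_{\rm op}^2$ in (B.3) can then be replaced by $1$ within each group of columns, which gives gain at most $C(1+\tau)$. The frozen outputs enter the trained columns as additional inputs, so the total gain is at most $C(1+\tau)^2$. Hence $\kappa\le C(1+\tau)^3$, and the proof of Theorem 3.1(a) gives the first assertion.

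Under the further assumptions, step $t$ contracts the trained columns by the factor $1-\delta_t/\Lambda$. For the trajectory, the inputs in a window satisfy $\|a_W\|^2\le C(\max_W\gamma_t+\delta_W)d$, including those from the frozen columns. Over a pass $P$ with $\delta_P=\sum_P\delta_t$, the trained columns therefore obey

$$
\|v'\|\le e^{-\delta_P/\Lambda}\|v\|+C\delta_P\sqrt d.
$$

It follows that $\|w^t\|\le C\sqrt d$ for all $t$. The same holds at level $j$ with $d_j$.

Restart the iteration from $w^0$ at the beginning of the latest pass from which the $\delta_t$ up to the observation time sum to at least $\Lambda\log d$. If there is no such pass, keep the original run. The resulting run has training time at most $C\log d$ up to the observation. By contraction, restarting changes $\Phi_j$ by at most $C/d$ on the support of $\chi$, uniformly in $j$. By Lemma 4.1, it changes $\bar\Phi$ by at most $C/d$ as well. The first assertion, applied to the restarted run, concludes the proof. ∎

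## References

[1] C. Gerbelot, E. Troiani, F. Mignacco, F. Krzakala, L. Zdeborová. Rigorous dynamical mean field theory for stochastic gradient descent methods. *SIAM J. Math. Data Sci.* 6 (2024). arXiv:2210.06591.

[2] G. Ben Arous, A. Dembo, A. Guionnet. Cugliandolo–Kurchan equations for dynamics of spin-glasses. *Probab. Theory Related Fields* 136 (2006).

[3] F. Mignacco, F. Krzakala, P. Urbani, L. Zdeborová. Dynamical mean-field theory for stochastic gradient descent in Gaussian mixture classification. *NeurIPS* (2020).

[4] M. Celentano, C. Cheng, A. Montanari. The high-dimensional asymptotics of first order methods with random data. arXiv:2112.07572.

[5] Y. Dandi, D. Gamarnik, F. Pernice, L. Zdeborová. Rigorous asymptotics for first-order algorithms through the dynamical cavity method. arXiv:2603.14573.

[6] Q. Han. Entrywise dynamics and universality of general first order methods. *Ann. Statist.* 53 (2025).

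[7] G. Reeves. Dimension-free bounds for generalized first-order methods via Gaussian coupling. arXiv:2508.10782.

[8] D. Bosch. A frozen Gaussian comparison for high-dimensional training dynamics. arXiv:2612.20275.

[9] Z. Fan, L. Wang. High-dimensional learning dynamics of multi-pass stochastic gradient descent in multi-index models. arXiv:2601.21093.

[10] S. Nishiyama, M. Imaizumi. High-dimensional limit of stochastic gradient flow via dynamical mean-field theory. arXiv:2602.06320.

[11] C. Paquette, E. Paquette, B. Adlam, J. Pennington. Homogenization of SGD in high-dimensions: exact dynamics and generalization properties. *Math. Program.* (2025).

[12] J. Lok, R. Sonthalia, E. Rebrova. Error dynamics of mini-batch gradient descent with random reshuffling for least squares regression. arXiv:2406.03696.

[13] C. De Sa, T. D. Ahle, Y. Bulatov, C. Ré. Stochastic optimization under power-law spectra: tight bounds and shuffling analysis. arXiv:2609.36271.

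[14] F. Guerra, F. L. Toninelli. The thermodynamic limit in mean field spin glass models. *Comm. Math. Phys.* 230 (2002).

[15] A. Panahi. A Gaussian comparison theorem for training dynamics in machine learning. arXiv:2603.09310.

[16] P. Oswald, W. Zhou. Random reordering in SOR-type methods. *Numer. Math.* 135 (2017).

[17] G. Pisier. Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis*, Lecture Notes in Math. 1206, Springer (1986).

[18] G. Pisier. Grothendieck's theorem, past and present. *Bull. Amer. Math. Soc.* 49 (2012).

[19] H. Araki. On an inequality of Lieb and Thirring. *Lett. Math. Phys.* 19 (1990).
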